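# The generators of all strongly continuous quantum stochastic contraction cocycles, and the Lie–Trotter conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Hille–Yosida theorem and a Stone theorem for quantum stochastic cocycles on Boson Fock space, assuming only strong continuity. Every such contraction cocycle is the unique solution of a Hudson–Parthasarathy equation, provided that the coefficient is treated as a single operator whose domain need not split into blocks. The possible coefficients are characterised by one inequality and one range condition. As an application, a quantum Markov semigroup has a unitary Fock cocycle dilation if and only if it is standard. We also settle Lindsay's Lie–Trotter conjecture for holomorphic cocycles. It is false, even for one Brownian motion and equal form domains. It is true, for arbitrary partitions, under a transversality condition whose constant is sharp.

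## 1. Introduction and results

Let $\mathfrak h\ne0$ and $\mathsf k$ be separable complex Hilbert spaces, with inner products linear on the right. Put $\mathsf H=\mathfrak h\otimes\mathsf k$, $\hat{\mathsf k}=\mathbb C\oplus\mathsf k$ and $\hat d=(1,d)$. Identify $\mathfrak h\otimes\hat{\mathsf k}$ with $\mathfrak h\oplus\mathsf H$, and let $\Delta$ be the projection onto $\mathsf H$. For a vector $\xi$ write $E_\xi u=u\otimes\xi$ and $E^\xi=E_\xi^*$. Operators are ampliated without comment.

Let $\mathcal F$ be the symmetric Fock space over $L^2(\mathbb R_+;\mathsf k)$, with exponential vectors $\varepsilon(f)$, vacuum $\Omega$ and shift endomorphisms $\sigma_t$. A **cocycle** is a strongly continuous family of contractions $V_t$ on $\mathfrak h\otimes\mathcal F$ which is adapted, meaning $V_t\in B(\mathfrak h\otimes\mathcal F_{[0,t)})\otimes1$, and satisfies
$$V_0=1,\qquad V_{s+t}=V_s\,\sigma_s(V_t).$$
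Its dual is $V_t^\sharp=\rho_tV_t^*\rho_t$, where the unitary $\rho_t$ reverses time on $[0,t)$.

### 1.1 Previous results

The basic problem, going back to a question of Arveson (see [L1]), is to describe all cocycles infinitesimally.

- If the expectation semigroup $E^\Omega V_tE_\Omega$ is norm continuous, then $V$ solves a Hudson–Parthasarathy equation $dV=VF\,d\Lambda$. The coefficients are exactly the bounded $F$ with $F^*+F+F^*\Delta F\le0$ [HP, HL, Fa, LW1].
- Journé [Jo] showed that in general there is no such equation on a fixed dense domain in $\mathfrak h$.
- There is one under a weak differentiability hypothesis [AJL, Fa, LW2]. Conversely, equations with unbounded coefficients can be solved under core hypotheses [Fa, Mo, LW2].
- General cocycles can be described by families of semigroups [AK, Lie, LW2]. The characterisation in [LW2] is by matrix inequalities, of all orders, on the semigroups at all times.
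- Lindsay and Sinha found an infinitesimal description by quadratic forms when the expectation semigroup is holomorphic (see [L1, L2]).

Lindsay [L2] proved a Lie–Trotter formula for bounded generators, extending the case of independent noises [LS]. He conjectured its extension to holomorphic cocycles.

### 1.2 The generation theorem

**Definition.** A linear operator $G$ in $\mathfrak h\oplus\mathsf H$, written $G(u,\zeta)=(z,y)$, is **passive** if on its domain
$$2\operatorname{Re}\langle u,z\rangle+\|y\|^2\le\|\zeta\|^2. \tag{1}$$
Its **Cayley transform** is
$$T:(\tfrac12u-z,\ \zeta)\mapsto(\tfrac12u+z,\ y). \tag{2}$$
It is **m-passive** if, moreover, $T$ is defined on all of $\mathfrak h\oplus\mathsf H$. We then write $T_{00}$ for the compression of $T$ to $\mathfrak h$.

For $F=G-\Delta$, (1) is the familiar inequality $2\operatorname{Re}\langle\xi,F\xi\rangle+\|\Delta F\xi\|^2\le0$. However, $\operatorname{Dom}G$ need not be a direct sum, so $G$ need not be a $2\times2$ matrix. Such operators and their Cayley transforms are known in control theory, as scattering passive system nodes [AN, St]. We prove what we need about them.

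For $c,d\in\mathsf k$ put $D_d=\{u:u\otimes\hat d\in\operatorname{Dom}G\}$, and define operators on $D_d$ by
$$G(u,u\otimes d)=(K_du,L_du),\qquad K_{c,d}=K_d+E^cL_d .$$
A weakly continuous adapted family of contractions with $V_0=1$ **solves** $dV=VF\,d\Lambda$ if
$$\langle v\varepsilon(f),(V_t-V_r)u\varepsilon(g)\rangle=\int_r^t\big\langle v\varepsilon(f),V_s\,(E^{\hat c}FE_{\hat d}u)\,\varepsilon(g)\big\rangle\,ds \tag{HP}$$
whenever the step functions $f,g$ have constant values $c,d$ on $[r,t)$, $v\in\mathfrak h$ and $u\in D_d$. This is the usual weak Hudson–Parthasarathy equation, except that the admissible vectors $u$ depend on the current value of $g$.

**Theorem A.**

1. For every m-passive $G$, equation (HP) with $F=G-\Delta$ has a unique solution $V^G$, and $V^G$ is a cocycle.
2. The map $G\mapsto V^G$ is a bijection from the m-passive operators onto all cocycles. The vectors $u\otimes\hat d$, with $d\in\mathsf k$ and $u\in D_d$, span a core for $G$.
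3. The Cayley transform puts cocycles in bijection with the contractions $T$ on $\mathfrak h\otimes\hat{\mathsf k}$ such that $-1$ is not an eigenvalue of $T_{00}$. The dual cocycle corresponds to $T^*$.
4. If $T_n\to T$ strongly within this class, then $V_t^n\to V_t$ weakly for every $t$.

This gives an extension theory for the classical equation, with no core hypothesis.

**Corollary B.** Let $\mathcal D\subset\mathfrak h$ be a dense subspace, and let $F_0$ have domain $\mathcal D\otimes_{\rm alg}\hat{\mathsf k}$. The equation $dV=VF_0\,d\Lambda$ has a cocycle solution if and only if $F_0+\Delta$ is passive. Its cocycle solutions are then in bijection with the contractions on $\mathfrak h\otimes\hat{\mathsf k}$ extending the Cayley transform of $F_0+\Delta$.

For m-passive $G$, the operator $K_0$ generates a contraction semigroup $P_t$. By (1), $\int_0^\infty\|L_0P_tu\|^2dt\le\|u\|^2$. Hence
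$$\langle u,\mathcal J(x)u\rangle=\int_0^\infty e^{-t}\langle L_0P_tu,(x\otimes1)L_0P_tu\rangle\,dt\qquad(u\in D_0)$$
defines a positive map $\mathcal J$ on $B(\mathfrak h)$. Call $T$ **non-explosive** if $\mathcal J^n(1)\to0$ strongly. This is the usual conservativity test for minimal semigroups [CF]. Its role for the classical equation is known from [Fa, Mo].

**Theorem C.** A cocycle is isometric if and only if its Cayley transform $T$ is isometric and non-explosive. It is unitary if and only if $T$ is unitary and both $T$ and $T^*$ are non-explosive. Every unitary cocycle is a strong limit of unitary cocycles with bounded generators.

Suppose that $K$ generates a contraction semigroup $P_t$, and that $L:\operatorname{Dom}K\to\mathfrak h\otimes\mathsf k_0$ satisfies $2\operatorname{Re}\langle u,Ku\rangle+\|Lu\|^2=0$. The minimal semigroup of $(K,L)$ is $\mathcal T_t=\sum_n\mathcal T_t^{(n)}$, where $\mathcal T^{(0)}_t(x)=P_t^*xP_t$ and
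$$\langle u,\mathcal T_t^{(n+1)}(x)u\rangle=\int_0^t\langle LP_{t-s}u,(\mathcal T_s^{(n)}(x)\otimes1)LP_{t-s}u\rangle\,ds. \tag{3}$$
A unital quantum Markov semigroup on $B(\mathfrak h)$ is **standard** if it arises in this way [D1, SHW]. The operator $L$ need not be closable.

**Corollary D.** A unital quantum Markov semigroup on $B(\mathfrak h)$ has the form $\mathcal T_t(x)=E^\Omega V_t^*(x\otimes1)V_tE_\Omega$, for some $\mathsf k$ and some unitary cocycle $V$, if and only if it is standard.

Skeide [Sk] constructed abstract cocycle dilations of spatial Markov semigroups. He left open their adaptedness, and asked about dilating general Lindblad-type semigroups by calculus on Fock space.

### 1.3 The Lie–Trotter conjecture

Multiplication by $e^{-\beta t}$ reduces the quasicontractive setting of [L2] to the contractive one. A **form generator** is a quadruple $\Gamma=(\gamma,L,\tilde L,C)$. Here $\gamma$ is a closed sectorial form (with arbitrary vertex) on a dense domain $\mathcal Q\subset\mathfrak h$, $L,\tilde L:\mathcal Q\to\mathsf H$ are linear, $C\in B(\mathsf H)$, and
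$$2\operatorname{Re}\langle\tilde Lu,\zeta\rangle+\|Lu+C\zeta\|^2\le2\operatorname{Re}\gamma[u]+\|\zeta\|^2\qquad(u\in\mathcal Q,\ \zeta\in\mathsf H). \tag{4}$$
Taking $\zeta=0$ and $\zeta=\tilde Lu$ gives
$$\|Lu\|^2\le2\operatorname{Re}\gamma[u],\qquad\|\tilde Lu\|^2\le2\operatorname{Re}\gamma[u]. \tag{5}$$
The corresponding holomorphic cocycle $V^\Gamma$ is described in Section 5. The series product $\Gamma_1\lhd\Gamma_2$ has domain $\mathcal Q_1\cap\mathcal Q_2$ and components
$$\gamma=\gamma_1+\gamma_2-\langle\tilde L_1\cdot,L_2\cdot\rangle,\quad L=L_1+C_1L_2,\quad\tilde L=\tilde L_2+C_2^*\tilde L_1,\quad C=C_1C_2 .$$
It satisfies (4): add the inequalities for $\Gamma_2$ at $(u,\zeta)$ and for $\Gamma_1$ at $(u,L_2u+C_2\zeta)$.

Write $V^i=V^{\Gamma_i}$ and $V_{r,t}=\sigma_r(V_{t-r})$. Let $\mathcal P$ be a partition of $[0,t_*]$, and let $r=t_0<\dots<t_m=t$ be the partition it induces on $[r,t]$. Put
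$$V^{\mathcal P}_{r,t}=V^1_{t_0,t_1}V^2_{t_0,t_1}\cdots V^1_{t_{m-1},t_m}V^2_{t_{m-1},t_m}.$$
Lindsay's conjecture [L2, §6] is as follows. If $\mathcal Q_1\cap\mathcal Q_2$ is dense and $\Gamma=\Gamma_1\lhd\Gamma_2$, then, as the mesh of $\mathcal P$ tends to $0$,
$$\sup_{0\le r\le t\le t_*}\big\|(\mathrm{id}\otimes\varphi)(V^{\mathcal P}_{r,t}-V^\Gamma_{r,t})u\big\|\to0\qquad(\varphi\in B(\mathcal F)_*,\ u\in\mathfrak h). \tag{6}$$
Moreover, if $V^\Gamma$ is isometric, the convergence is strong, uniformly in $r,t$.

The form $\gamma$ need not be closed. For example, the cocycles $e^{\pm iB_tS}$, with $B$ a Brownian motion and $S$ unbounded and self-adjoint, give $\gamma=0$ on $\operatorname{Dom}S$. So the conjecture must at least assume that $\Gamma$ is a form generator. Even then it fails.

**Theorem E.** There are form generators $\Gamma_1,\Gamma_2$, with $\mathsf k=\mathbb C$ and $\mathcal Q_1=\mathcal Q_2$, such that $\Gamma=\Gamma_1\lhd\Gamma_2$ is a form generator and, for all sufficiently small $t>0$, $V^\Gamma_t$ lies outside the weak operator closure of the set of all products $V^{\mathcal P}_{0,t}$.

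**Theorem F.** Let $\Gamma_1,\Gamma_2$ be form generators with $\mathcal Q_1\cap\mathcal Q_2$ dense. Suppose there are a positive invertible $R\in B(\mathsf k)$ and constants $0\le\kappa<1$ and $b\ge0$ such that
$$\|R^{-1}\tilde L_1v\|^2\le2\kappa\operatorname{Re}\gamma_1[v]+b\|v\|^2,\qquad\|RL_2u\|^2\le2\kappa\operatorname{Re}\gamma_2[u]+b\|u\|^2 \tag{7}$$
for all $v\in\mathcal Q_1$ and $u\in\mathcal Q_2$. Then $\Gamma_1\lhd\Gamma_2$ is a form generator, and both conclusions of the conjecture hold.

By (5), the inequalities (7) always hold with $\kappa=1$ and $R=1$. Theorem E therefore shows that the restriction $\kappa<1$ is sharp. Condition (7) holds in each of the following situations.

- One of $\tilde L_1,L_2$ is bounded or, more generally, satisfies its inequality in (7) with $R=1$ and some $\kappa<1$. Take $R$ to be a suitable scalar.
- $\tilde L_1=\pi_1\tilde L_1$ and $L_2=\pi_2L_2$ for projections $\pi_i$ on $\mathsf k$ with $\|\pi_1\pi_2\|<1$. Take $R=\alpha\pi_2+M(1-\pi_2)$, with $\|\pi_1\pi_2\|<\alpha<1$ and $M$ large.

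These include all three known cases of the conjecture listed in [L2]: bounded generators, semigroups (Kato and Simon [Ka]), and independent noises.

### 1.4 Standard facts used

Besides the Lumer–Phillips, Trotter–Kato and Lax–Milgram theorems, we use the following.

**(F1)** [LW1, LW2] For step functions put $V_t^{f,g}=E^{\varepsilon(f1_{[0,t)})}V_tE_{\varepsilon(g1_{[0,t)})}$. An adapted family of contractions with $V_0=1$ is a cocycle if and only if there are $C_0$-semigroups $P^{c,d}$ on $\mathfrak h$ such that
$$V_t^{f,g}=P^{c_1,d_1}_{t_1-t_0}\cdots P^{c_n,d_n}_{t_n-t_{n-1}} \tag{8}$$
whenever $0=t_0<\dots<t_n=t$ and $(f,g)=(c_j,d_j)$ on $[t_{j-1},t_j)$. These *associated semigroups* determine $V$. Those of $V^\sharp$ are $(P^{d,c})^*$.

**(F2)** [Fa, LW1] If $G$ is bounded, everywhere defined and passive, there is a cocycle with associated semigroups $e^{tK_{c,d}}$.

**(F3)** [D2] For a $C_0$-semigroup on a Hilbert space, $\liminf_{t\downarrow0}t^{-1}\|P_tu-u\|<\infty$ implies that $u$ is in the domain of the generator.

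**(F4)** [Me] Regard $\mathcal F_{[0,s)}$ as a subspace of $\mathcal F$. A square-integrable function $s\mapsto\psi_s\in\mathsf H\otimes\mathcal F_{[0,s)}$ has an abstract Itô integral in $\mathfrak h\otimes\mathcal F$, defined by
$$\Big\langle v\varepsilon(f),\int\psi_s\,d\chi_s\Big\rangle=\int\langle(v\otimes f(s))\varepsilon(f),\psi_s\rangle\,ds.$$
This integral is isometric and raises particle number by one.

**(F5)** [LM, Ch. 3] Let $a$ be a closed sectorial form with dense domain $\mathcal Q$ and operator $A:\mathcal Q\to\mathcal Q^*$. For $u\in\mathfrak h$ and $\phi\in L^2(0,t;\mathcal Q^*)$, the problem $w'+Aw=\phi$, $w(0)=u$, has a unique solution in $L^2(0,t;\mathcal Q)\cap H^1(0,t;\mathcal Q^*)$. Functions in this space are continuous in $\mathfrak h$, and their inner products obey the product rule.

## 2. Passive operators

A *passive relation* is a linear space of quadruples $(u,\zeta;z,y)$ satisfying (1). We have
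$$\|(\tfrac12u-z,\zeta)\|^2-\|(\tfrac12u+z,y)\|^2=\|\zeta\|^2-\|y\|^2-2\operatorname{Re}\langle u,z\rangle. \tag{9}$$
Thus (2) is a bijection between passive relations and contractions defined on subspaces of $\mathfrak h\oplus\mathsf H$. It comes from an invertible linear change of coordinates, so it respects inclusions and closures.

**Lemma 1.** Let $\mathcal G$ be a passive relation with Cayley transform $T$.

(a) If the vectors $u$ occurring in quadruples $(u,0;z,y)\in\mathcal G$ are dense, then $\mathcal G$ is the graph of an operator.

(b) If $T$ is everywhere defined, then $\mathcal G$ is a graph if and only if $\ker(1+T_{00})=0$.

*Proof.* Let $(0,0;z_0,y_0)\in\mathcal G$. Then $y_0=0$ by (1). Adding arbitrary complex multiples of this quadruple to $(u,0;z,y)$ and using (1) gives $\langle u,z_0\rangle=0$. This proves (a).

For (b), note that $(0,0;z_0,0)\in\mathcal G$ means $T(z_0,0)=(-z_0,0)$. Since $T$ is a contraction, this is equivalent to $T_{00}z_0=-z_0$. ∎

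**Lemma 2.** If $G$ is m-passive, then $K_{c,d}$ generates a $C_0$-semigroup of norm at most $e^{t(\|c\|^2+\|d\|^2)/2}$. If $G_n$ and $G$ are m-passive and $T_n\to T$ strongly, then the corresponding semigroups converge strongly.

*Proof.* The operator $K_0$ is dissipative and $\frac12-K_0$ is onto. Hence it generates a contraction semigroup, and $\lambda-K_0$ is onto for every $\lambda>0$.

Every $\zeta$ is the second component of some vector in $\operatorname{Dom}G$. Adding an element of $D_0\oplus0$, we find for each $(f,\zeta)$ a quadruple in the graph of $G$ with $\lambda u-z=f$. By (1), $2\lambda\|u\|^2+\|y\|^2\le2\operatorname{Re}\langle u,f\rangle+\|\zeta\|^2$. Hence
$$\|(u,y)\|_\lambda^2:=\lambda\|u\|^2+\|y\|^2\le\lambda^{-1}\|f\|^2+\|\zeta\|^2. \tag{10}$$
So $\mathcal R_\lambda(f,\zeta)=(u,y)$ is a well-defined bounded operator.

Fix $\lambda>\|c\|^2+\|d\|^2$ and put $\mathcal N(u,y)=\mathcal R_\lambda(E^cy,u\otimes d)$. By (10),
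$$\|\mathcal N\|_\lambda^2\le(\|c\|^2+\|d\|^2)/\lambda<1.$$
The conditions $u\in D_d$, $y=L_du$ and $(\lambda-K_{c,d})u=f$ are together equivalent to $(u,y)=\mathcal R_\lambda(f,0)+\mathcal N(u,y)$. Thus $\lambda-K_{c,d}$ is bijective, and
$$(\lambda-K_{c,d})^{-1}f\ \text{ is the first component of }\ \sum_{m\ge0}\mathcal N^m\mathcal R_\lambda(f,0). \tag{11}$$
Also, (1) gives
$$2\operatorname{Re}\langle u,K_{c,d}u\rangle\le\|d\|^2\|u\|^2-\|L_du\|^2+2\|c\|\|u\|\|L_du\|\le(\|c\|^2+\|d\|^2)\|u\|^2 .$$
The Lumer–Phillips theorem proves the first assertion. Density of the domain is automatic in Hilbert space.

Suppose $T_n\to T$ strongly. Each quadruple $(u,\zeta;z,y)$ of $G$ is then a limit of quadruples $(u_n,\zeta;z_n,y_n)$ of $G_n$. With $f=\lambda u-z$,
$$\mathcal R^n_\lambda(f,\zeta)-(u_n,y_n)=\mathcal R^n_\lambda(f-\lambda u_n+z_n,0)\to0$$
by (10). So $\mathcal R_\lambda^n\to\mathcal R_\lambda$ strongly. The series (11) converges uniformly in $n$, so the resolvents of $K^n_{c,d}$ at $\lambda$ converge strongly. Apply the Trotter–Kato theorem. ∎

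## 3. Proof of Theorem A and Corollary B

**Step 1: reformulation of the equation.** Let $G$ be m-passive. By adaptedness,
$$E^{\varepsilon(f)}V_sE_{\varepsilon(g)}=V_s^{f,g}\exp\int_s^\infty\langle f,g\rangle.$$
Also $K_{c,d}=E^{\hat c}FE_{\hat d}+\langle c,d\rangle$. So (HP) says that, on an interval $[r,t]$ of constancy,
$$\frac d{ds}V_s^{f,g}u=V_s^{f,g}K_{c,d}u\quad\text{weakly, for }u\in D_d .$$
If this holds, then $s\mapsto V_s^{f,g}e^{(t-s)K_{c,d}}u$ has weak derivative zero. Hence $V_t^{f,g}=V_r^{f,g}e^{(t-r)K_{c,d}}$. The converse is immediate.

By (F1), $V$ therefore solves (HP) if and only if it is a cocycle with associated semigroups $e^{tK_{c,d}}$. In particular, there is at most one solution.

**Step 2: existence.** We use the approximation principle of [LW2]. Put $T_n=(1-\frac1n)T$. Since $1+(T_n)_{00}$ is invertible, the map
$$(f,\zeta)\mapsto(u,\zeta)=\big(f+(T_n)_{00}f+(T_n)_{01}\zeta,\ \zeta\big)$$
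is boundedly invertible. So $T_n$ is the Cayley transform of a bounded, everywhere defined passive operator. Let $V^n$ be its cocycle, given by (F2).

By Lemma 2 and (8), the matrix elements of $V_t^n$ between vectors $v\varepsilon(f)$ and $u\varepsilon(g)$ converge for all step functions $f,g$. Hence $V_t^n$ converges weakly to an adapted contraction $V_t$, which satisfies (8) with $P_t^{c,d}=e^{tK_{c,d}}$. This proves part 1. The same argument proves part 4.

**Step 3: differentiating a cocycle.** Let $V$ be any cocycle. Let $\mathsf K_{c,d}$ be the generator of $P^{c,d}$, and put $\mathsf D_d=\operatorname{Dom}\mathsf K_{0,d}$. Write $e_t(d)=\varepsilon(d1_{[0,t)})$. Let $j_t:\mathsf k\to\mathcal F$ send $c$ to the one-particle vector $c1_{[0,t)}$, and set
$$Y_t^d=t^{-1}(1\otimes j_t^*)V_tE_{e_t(d)}:\mathfrak h\to\mathsf H .$$
For finitely many $d_i\in\mathsf k$ and $u_i\in\mathsf D_{d_i}$, put
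$$\xi_t=\sum u_i\otimes e_t(d_i),\qquad u=\sum u_i,\qquad\zeta=\sum u_i\otimes d_i,\qquad z=\sum\mathsf K_{0,d_i}u_i .$$
Then $\|\xi_t\|^2=\|u\|^2+t\|\zeta\|^2+O(t^2)$ and $E^\Omega V_t\xi_t=u+tz+o(t)$. The map $t^{-1/2}j_t$ is an isometry with range orthogonal to $\Omega$, so
$$\|E^\Omega V_t\xi_t\|^2+t\Big\|\sum Y_t^{d_i}u_i\Big\|^2\le\|\xi_t\|^2 .$$
Therefore
$$2\operatorname{Re}\langle u,z\rangle+\limsup_{t\downarrow0}\Big\|\sum Y_t^{d_i}u_i\Big\|^2\le\|\zeta\|^2. \tag{12}$$
In particular, $Y_t^du$ stays bounded as $t\downarrow0$ when $u\in\mathsf D_d$.

Now $e_t(c)=\Omega+j_tc+\eta_t$, where $\eta_t\perp\Omega$ and $\|\eta_t\|=O(t)$. Since $V_t(u\otimes e_t(d))\to u\otimes\Omega$, it follows that
$$P_t^{c,d}u=P_t^{0,d}u+tE^cY_t^du+o(t)$$
in norm. By (F3), every $u\in\mathsf D_d$ lies in $\operatorname{Dom}\mathsf K_{c,d}$. Hence $E^cY_t^du$ converges for every $c$. So $Y_t^du$ converges weakly to a vector $\mathsf L_du$, and
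$$\mathsf K_{c,d}u=\mathsf K_{0,d}u+E^c\mathsf L_du\qquad(u\in\mathsf D_d). \tag{13}$$
The operators $\mathsf L_d$ and identity (13) appear in [LW2]. Earlier work restricts them to the intersection of the domains $\mathsf D_d$. We take the span of their graphs instead.

**Step 4: maximality.** Define
$$\mathcal G=\overline{\operatorname{Lin}}\,\{(u,u\otimes d;\ \mathsf K_{0,d}u,\mathsf L_du):d\in\mathsf k,\ u\in\mathsf D_d\}.$$
By (12) and weak lower semicontinuity of the norm, $\mathcal G$ is passive. Its Cayley transform is a closed contraction, so its domain $\mathcal M$ is closed.

The quadruples with $d=0$ show that $\mathfrak h\oplus0\subset\mathcal M$, because $\frac12-\mathsf K_{0,0}$ is onto. Consequently $(0,u\otimes d)\in\mathcal M$ for all $u\in\mathsf D_d$. Each $\mathsf D_d$ is dense, so these vectors are total in $0\oplus\mathsf H$. Thus $\mathcal M=\mathfrak h\oplus\mathsf H$. By Lemma 1(a), $\mathcal G$ is the graph of an m-passive operator $G$.

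For this $G$ we have $K_d\supset\mathsf K_{0,d}$. Both are semigroup generators, so they are equal. Hence $D_d=\mathsf D_d$ and $L_d=\mathsf L_d$. Now (13) gives $K_{c,d}\subset\mathsf K_{c,d}$, and again equality follows. By Step 1, $V=V^G$. The assertion about the core holds by construction.

If also $V=V^{G'}$, then $G$ and $G'$ have the same operators $K_{c,d}$, hence the same $K_d$ and $L_d$. Since $G'$ is closed, $G'\supset G$. Both Cayley transforms are everywhere defined, so $G'=G$. This proves part 2.

**Step 5: duality.** Lemma 1(b) now gives the first assertion of part 3. Since $T_{00}$ is a contraction, $\ker(1+T_{00}^*)=\ker(1+T_{00})=0$. So $T^*$ is the Cayley transform of an m-passive operator $G^\sharp$.

Let $G(u,\zeta)=(z,y)$ and $G^\sharp(v,\eta)=(w,x)$. Expanding the identity
$$\langle T^*(\tfrac12v-w,\eta),(\tfrac12u-z,\zeta)\rangle=\langle(\tfrac12v-w,\eta),T(\tfrac12u-z,\zeta)\rangle$$
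gives $\langle w,u\rangle+\langle x,\zeta\rangle=\langle v,z\rangle+\langle\eta,y\rangle$. With $\zeta=u\otimes d$ and $\eta=v\otimes c$, this says that $K^\sharp_{d,c}\subset K_{c,d}^*$. Both are generators, so they are equal. By (F1), $V^{G^\sharp}=(V^G)^\sharp$. ∎

**Proof of Corollary B.** Put $G_0=F_0+\Delta$. If $V^G$ solves (HP) with coefficient $F_0$, differentiation at $0$ gives $\mathcal D\subset D_d$ and $K_{c,d}u=E^{\hat c}G_0(u\otimes\hat d)$ for all $u\in\mathcal D$ and all $c,d$. That is, $G\supset G_0$. The converse is clear.

In particular, passivity of $G_0$ is necessary. If it holds, the Cayley transform of $G_0$ has everywhere defined contractive extensions. By Lemma 1(a), each of them corresponds to an m-passive operator extending $G_0$. ∎

## 4. Isometric and unitary cocycles

Let $V=V^G$. Put $W_t^d=V_tE_{e_t(d)}$ and $P^d=P^{0,d}$. Let $\Pi_n$ be the $n$-particle projection.

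**Lemma 3.** For $u\in D_d$,
$$W_t^du=P_t^du\otimes\Omega+\int_0^tW_s^dL_dP^d_{t-s}u\,d\chi_s. \tag{14}$$

*Proof.* By (1), $L_d$ is bounded for the graph norm of $K_d$. So the integrand is continuous. For a step function $f$, the function $s\mapsto E^{\varepsilon(f)}W_s^dP^d_{t-s}u$ is continuous and piecewise $C^1$, by (8). Its derivative is
$$E^{\varepsilon(f)}W_s^d(K_{f(s),d}-K_d)P^d_{t-s}u=E^{\varepsilon(f)}W_s^dE^{f(s)}L_dP^d_{t-s}u.$$
Integrate over $[0,t]$ and use (F4). ∎

Take $\xi_t,u,\zeta,z$ as in Step 3, and put $y=\sum L_{d_i}u_i$. Since $W_s^d\to E_\Omega$ strongly as $s\downarrow0$, (14) and the Itô isometry give
$$\|\xi_t\|^2-\|V_t\xi_t\|^2=t\big(\|\zeta\|^2-\|y\|^2-2\operatorname{Re}\langle u,z\rangle\big)+o(t). \tag{15}$$

**Proof of Theorem C.** If $V$ is isometric, then (15) gives equality in (1) on a core. So $T$ is isometric, by (9). We assume from now on that $T$ is isometric.

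*The vacuum.* Put $a_n=\int_0^\infty e^{-t}(W_t^0)^*\Pi_nW_t^0\,dt$. Since $\|L_0P_tu\|^2=-\frac d{dt}\|P_tu\|^2$, we have $a_0=1-\mathcal J(1)$. By (14), the Itô isometry and Fubini's theorem, $a_{n+1}=\mathcal J(a_n)$. Summing,
$$\int_0^\infty e^{-t}(W_t^0)^*W_t^0\,dt=1-\lim_n\mathcal J^n(1).$$
The $W_t^0$ are contractions and depend strongly continuously on $t$. So they are all isometric if and only if $T$ is non-explosive. It remains to show that in this case $V$ is isometric.

*Constant test functions.* Put $Z_\tau=1-V_\tau^*V_\tau$. Then $0\le Z_\tau\le1$, and $Z_\tau$ vanishes on $\mathfrak h\otimes\Omega$. Fix $d$, let $\varpi_\tau=e_\tau(d)/\|e_\tau(d)\|$, and put
$$X_\tau=\tau^{-1}E^{\varpi_\tau}Z_\tau E_{\varpi_\tau}.$$
The component of $\varpi_\tau$ orthogonal to $\Omega$ has squared norm $1-e^{-\tau\|d\|^2}$. Hence $0\le X_\tau\le\|d\|^2$. By (15), $\langle u,X_\tau u\rangle\to0$ for $u$ in the dense space $D_d$. It follows that $X_\tau\to0$ strongly as $\tau\downarrow0$.

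Let $u\in\mathfrak h$ and $\psi_s=V_s(u\otimes\varpi_s)$. The identity $V_{\tau+s}=V_\tau\sigma_\tau(V_s)$ and adaptedness give
$$\|\psi_s\|^2-\|\psi_{s+\tau}\|^2=\tau\langle\psi_s,(X_\tau\otimes1)\psi_s\rangle .$$
Summing with $\tau=t/n$,
$$0\le\|u\|^2-\|\psi_t\|^2\le t\sup_{s\le t}\langle\psi_s,(X_{t/n}\otimes1)\psi_s\rangle .$$
The right side tends to $0$, because $\{\psi_s:s\le t\}$ is compact. Thus $V_tE_{\varpi_t}$ is an isometry for all $t$ and $d$.

*Conclusion.* By the cocycle identity, $V_t$ preserves the norm of $u\varepsilon(g)$ for every step function $g$. So the positive operator $Z_t$ vanishes on a total set, and $V$ is isometric. The unitary case follows by applying this to $V$ and $V^\sharp$.

*Approximation.* Let $V$ be unitary. By the spectral theorem there are unitaries $T_n\to T$ in norm whose spectra omit $-1$. Then $\operatorname{Re}(1+(T_n)_{00})$ is bounded below by a positive constant. So $T_n$ corresponds to a bounded generator, as in Step 2.

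For a bounded generator, $a_0$ is bounded below, so $\|\mathcal J(1)\|<1$ and there is no explosion. Hence the cocycles $V^n$ are unitary. By Theorem A(4), $V_t^n\to V_t$ weakly, and therefore strongly. ∎

**Example.** Let $\mathsf k=\mathbb C$ and $\mathfrak h=L^2([0,1]^{\mathbb N})$. Separating the first coordinate identifies $\mathfrak h$ with $L^2([0,1];\mathfrak h)$. Define
$$G(u,u(0))=(-u',u(1)),\qquad u\in H^1([0,1];\mathfrak h).$$
Equality holds in (1). Solving $\frac12u\pm u'=f$ from the appropriate endpoint shows that $T$ is unitary, with $G^\sharp(u,u(1))=(u',u(0))$.

For $G$ and $G^\sharp$, the operators $\mathcal J^n(1)$ are multiplication by $\exp(-\sum_{i\le n}(1-x_i))$ and $\exp(-\sum_{i\le n}x_i)$ respectively. Both functions tend to $0$ almost everywhere, so $V^G$ is unitary. Here $D_d=\{u\in H^1:u(0)=d\,u\}$. Thus $D_d\cap D_{d'}=0$ whenever $d\ne d'$, and no nonzero vector is available for the classical equation.

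**Proof of Corollary D.** By (14), the maps $x\mapsto(W_t^0)^*(x\otimes\Pi_n)W_t^0$ satisfy the recursion (3) for $(K_0,L_0)$. Together with Theorem C, this proves necessity.

Conversely, let $\mathcal T$ be the minimal semigroup of $(K,L)$, and suppose it is unital. Put $\mathsf k=\mathsf k_0\oplus\mathfrak h\oplus\ell^2$ and fix a unit vector $e\in\mathfrak h$. Define $A:\mathfrak h\to\mathfrak h$ and $B,B':\mathfrak h\to\mathsf H$ by
$$A(\tfrac12u-Ku)=\tfrac12u+Ku,\qquad B(\tfrac12u-Ku)=Lu,\qquad B'g=e\otimes(1-AA^*)^{1/2}g,$$
where the last tensor factor lies in the summand $\mathfrak h$ of $\mathsf k$. Then $A^*A+B^*B=1=AA^*+B'^*B'$. Hence the prescriptions
$$T(f,0)=(Af,Bf),\qquad T(A^*g,B'g)=(g,0)$$
preserve all inner products and define an isometry on the span. Its domain and range are both orthogonal to $\mathfrak h\otimes\ell^2$, so it extends to a unitary $T$. As $1+A$ is injective, $T$ corresponds to a cocycle $V$, and $K_0=K$, $L_0=L$.

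By the first paragraph, $V$ dilates $\mathcal T$. Since $\mathcal T$ is unital, each $W_t^0$ is isometric, so $T$ is non-explosive.

Finally, $T^*(g,0)=(A^*g,B'g)$, so $L_0^\sharp$ takes values in $e\otimes\mathsf k$. Therefore $\mathcal J^\sharp(x)=\langle e,xe\rangle\mathcal J^\sharp(1)$, and
$$(\mathcal J^\sharp)^n(1)=q^{n-1}\mathcal J^\sharp(1),\qquad q=1-\int_0^\infty e^{-t}\|P_t^*e\|^2dt<1.$$
So $T^*$ is non-explosive, and $V$ is unitary. ∎

## 5. Holomorphic cocycles and the counterexample

Given a form generator $\Gamma$, set $G(u,\zeta)=(z,Lu+C\zeta)$ whenever $u\in\mathcal Q$ and $z\in\mathfrak h$ satisfy
$$\langle v,z\rangle=-\gamma(v,u)+\langle\tilde Lv,\zeta\rangle\qquad(v\in\mathcal Q).$$
This operator is passive by (4), and m-passive by (5) and the Lax–Milgram theorem. Its operator $-K_{c,d}$ is associated with the closed sectorial form
$$\gamma_{c,d}(v,u)=\gamma(v,u)-\langle\tilde Lv,u\otimes d\rangle-\langle v\otimes c,Lu+C(u\otimes d)\rangle \tag{16}$$
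on $\mathcal Q$. Thus $V^\Gamma:=V^G$ is the Lindsay–Sinha cocycle of $\Gamma$. From (16) and its adjoint we read off
$$L_d\subset L+CE_d,\qquad L_c^\sharp\subset\tilde L+C^*E_c. \tag{17}$$

**Proof of Theorem E.** We construct two cocycles which almost cancel on a vector outside the form domain.

*Construction.* On $\mathfrak h_0=\ell^2$ let $S=\operatorname{diag}(1,2,3,\dots)$ and $u=(1/n)_{n\ge1}$. Then $u\notin\operatorname{Dom}S$. Let $\mathfrak h_1=\{S^{-2}u\}^\perp$, with orthogonal projection $\pi:\mathfrak h_0\to\mathfrak h_1$, and put
$$\Theta=\tfrac12\pi S^{-2}:\mathfrak h_0\to\mathfrak h_1 .$$
Then $\Theta$ has dense range and kernel $\mathbb Cu$. In particular it is injective on $\operatorname{Dom}S$. Hence
$$a[\Theta x]=\|Sx\|^2\qquad(x\in\operatorname{Dom}S)$$
defines a positive form on the dense subspace $\mathcal E=\Theta(\operatorname{Dom}S)$ of $\mathfrak h_1$. It is closed, since $a[y]\ge\|y\|^2$ and $(\mathcal E,a^{1/2})$ is isometric to $(\operatorname{Dom}S,\|S\cdot\|)$. Let $A$ be its self-adjoint operator.

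Put $\Xi=(1-\Theta^*\Theta)^{1/2}$ and $\Xi'=(1-\Theta\Theta^*)^{1/2}$. Then
$$\Xi'\Theta=\Theta\Xi,\qquad1-\Xi=\Theta^*(1+\Xi')^{-1}\Theta. \tag{18}$$
On $\mathfrak h=\mathfrak h_0\oplus\mathfrak h_1$ consider the unitary
$$U=\begin{pmatrix}\Xi&-\Theta^*\\ \Theta&\Xi'\end{pmatrix}.$$
Take $\mathsf k=\mathbb C$, identify $\mathcal F$ with the $L^2$-space of a Brownian motion $B$, and set
$$V_t^1=e^{iB_tS}\oplus e^{-tA},\qquad V_t^2=U(e^{-iB_tS}\oplus e^{-tA})U^* .$$
Let $S_1=S\oplus0$ and $S_2=US_1U^*$. The Gaussian formula
$$E^{e_t(c)}e^{iB_tS}E_{e_t(d)}=\exp t\big(\bar cd+i(\bar c+d)S-\tfrac12S^2\big)$$
and (16) identify the form generators as
$$\Gamma_1=(\gamma_1,iS_1,-iS_1,1),\qquad\Gamma_2=(\gamma_1[U^*\cdot],-iS_2,iS_2,1).$$
Here $\gamma_1[(x,y)]=\frac12\|Sx\|^2+a[y]$ on $\mathcal Q=\operatorname{Dom}S\oplus\mathcal E$.

*The form domains agree.* The maps $\Theta^*:\mathfrak h_1\to\operatorname{Dom}S$ and $\Theta:\operatorname{Dom}S\to\mathcal E$ are bounded. By (18), $\Xi$ is bounded on $\operatorname{Dom}S$, and hence $\Xi'$ is bounded on $\mathcal E$. So $U$ and $U^*$ act boundedly on $\mathcal Q$, and $\mathcal Q_1=\mathcal Q_2=\mathcal Q$.

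*The series product is a form generator.* The form $\gamma=\gamma_1+\gamma_2-\langle S_1\cdot,S_2\cdot\rangle$ is bounded on $\mathcal Q$. For $v=(x,y)\in\mathcal Q$,
$$\operatorname{Re}\gamma[v]=\tfrac12\|S_1v-S_2v\|^2+a[y]+a[\Xi'y-\Theta x].$$
Moreover,
$$\|Sx\|=a[\Theta x]^{1/2}\le a[\Xi'y-\Theta x]^{1/2}+\mathrm{const}\cdot a[y]^{1/2}.$$
So $\operatorname{Re}\gamma$ dominates a positive multiple of the squared norm of $\mathcal Q$. Thus $\gamma$ is closed and sectorial.

*Failure of convergence.* Put $\bar u=(u,0)$, so that $\bar u\notin\mathcal Q$. For real $\theta$, (18) gives
$$r(\theta):=(U-1)(e^{-i\theta S}u,0)=\big(-\Theta^*(1+\Xi')^{-1}\Theta e^{-i\theta S}u,\ \Theta e^{-i\theta S}u\big).$$
Since $S^{-2}u\in\operatorname{Dom}S^2$, the function $\Theta e^{-i\theta S}u=\frac12\pi e^{-i\theta S}S^{-2}u$ is $C^2$ with bounded second derivative. It vanishes at $0$. Hence $r(\theta)=\theta w+O(\theta^2)$ on all of $\mathbb R$, where $w=(w_0,w_1)$ and $w_0\in\operatorname{Ran}\Theta^*\subset\operatorname{Dom}S$.

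As $U\bar u=\bar u$, we have $V_\tau^1V_\tau^2\bar u=\bar u+V_\tau^1r(B_\tau)$. Also
$$\mathbb E[B_\tau V_\tau^1]w=(i\tau Se^{-\tau S^2/2}w_0,\ 0)=O(\tau).$$
So the contractions $\Phi(\tau)=\mathbb E[V_\tau^1V_\tau^2]$ satisfy $\|\Phi(\tau)\bar u-\bar u\|\le M\tau$ for a constant $M$. By independence of increments and telescoping,
$$\|E^\Omega V^{\mathcal P}_{0,t}E_\Omega\bar u-\bar u\|\le Mt$$
for every partition. This inequality passes to weak operator limits.

On the other hand, the generator of $E^\Omega V_t^\Gamma E_\Omega$ has domain inside $\mathcal Q$. By (F3), $t^{-1}\|E^\Omega V^\Gamma_tE_\Omega\bar u-\bar u\|\to\infty$ as $t\downarrow0$. ∎

## 6. Proof of Theorem F

We use (14) to realise each Trotter step as a pair of parabolic equations. We then apply an energy argument of the kind used for fractional-step methods [Te].

On $\mathcal Q=\mathcal Q_1\cap\mathcal Q_2$, (7) gives
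$$|\langle\tilde L_1u,L_2u\rangle|\le\kappa\operatorname{Re}(\gamma_1+\gamma_2)[u]+b\|u\|^2.$$
So $\gamma$ is closed and sectorial, and $\Gamma=\Gamma_1\lhd\Gamma_2$ is a form generator.

Fix $c,d\in\mathsf k$ and put $\Phi(\tau)=E^{e_\tau(c)}V_\tau^1V_\tau^2E_{e_\tau(d)}$. Let $P^{c,d}$ be the associated semigroup of $V^\Gamma$.

**Proposition 4.** For each $u\in\mathfrak h$,
$$\|\Phi(\tau_m)\cdots\Phi(\tau_1)u-P^{c,d}_{\tau_1+\dots+\tau_m}u\|\to0\quad\text{as }\max_j\tau_j\to0,$$
uniformly over finite sequences of positive steps with $\sum\tau_j\le t_*$.

*Proof.* **Step 1: normalisation.** Put
$$a_1=(\gamma_1)_{c,0},\quad a_2=(\gamma_2)_{0,d},\quad N_1=R^{-1}(\tilde L_1+C_1^*E_c),\quad N_2=R(L_2+C_2E_d).$$
By (16),
$$a:=a_1+a_2-\langle N_1\cdot,N_2\cdot\rangle=\gamma_{c,d}.$$
By (5), $|a_i[v]-\gamma_i[v]|\le\epsilon\operatorname{Re}\gamma_i[v]+C_\epsilon\|v\|^2$ for every $\epsilon>0$. Multiplying both cocycles by $e^{-\omega t}$ adds $\omega$ to each $\gamma_i$ and does not affect the assertion. Taking $\omega$ large, and increasing $\kappa$ slightly, we may therefore assume
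$$\|v\|^2\le\operatorname{Re}a_i[v],\qquad\|N_iv\|^2\le2\kappa\operatorname{Re}a_i[v]\qquad(v\in\mathcal Q_i), \tag{19}$$
still with $\kappa<1$. Give $\mathcal Q_i$ the norm $(\operatorname{Re}a_i)^{1/2}$.

Let $p_1$ be the semigroup of the adjoint form $a_1^*$, and $p_2$ the semigroup of $a_2$. By (19),
$$\|p_i(t)v\|^2+\int_0^t\|N_ip_i(s)v\|^2ds\le\|v\|^2. \tag{20}$$

**Step 2: one Trotter step.** Since $e_\tau(c)$ is invariant under time reversal,
$$\Phi(\tau)=\big(V_\tau^{1\sharp}E_{e_\tau(c)}\big)^*\rho_\tau\big(V_\tau^2E_{e_\tau(d)}\big).$$
Define $W_1(t)$ and $W_2(t)$, one particle component at a time, by
$$\Pi_nW_1(t)=(R^{-1})^{\otimes n}\Pi_nV_t^{1\sharp}E_{e_t(c)},\qquad\Pi_nW_2(t)=R^{\otimes n}\Pi_nV_t^2E_{e_t(d)} .$$
By Lemma 3 and (17), the identity
$$W_i(t)v=p_i(t)v\otimes\Omega+\int_0^tW_i(s)N_ip_i(t-s)v\,d\chi_s \tag{21}$$
holds componentwise for $v$ in the domain of the generator of $p_i$.

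By induction on $n$, (20) and (21) show that the part of $W_i(t)$ with at most $n$ particles is a contraction. So $W_i(t)$ is a contraction from $\mathfrak h$ to $\mathfrak h\otimes\mathcal F$. By density and (20), identity (21) holds for every $v\in\mathfrak h$. The factors $R$ cancel, so
$$\Phi(\tau)=W_1(\tau)^*\rho_\tau W_2(\tau).$$
Also $W_i(s)\to E_\Omega$ strongly as $s\downarrow0$, because $W_i(s)$ is a contraction whose vacuum component tends strongly to $1$.

For $\phi\in L^2(0,\tau;\mathsf H)$ put
$$I_1\phi=\int_0^\tau W_1(s)\phi(s)\,d\chi_s,\qquad I_2\phi=\int_0^\tau W_2(s)\phi(\tau-s)\,d\chi_s .$$
Then $M_\tau=I_1^*\rho_\tau I_2$ is a contraction on $L^2(0,\tau;\mathsf H)$. For a constant function $\eta$, we have $I_i\eta=(1\otimes j_\tau)\eta+o(\sqrt\tau)$. Thus $\langle\eta,M_\tau\eta\rangle_{L^2}=\tau\|\eta\|^2+o(\tau)$, and contractivity gives
$$\|M_\tau^*\eta-\eta\|_{L^2}^2=o(\tau). \tag{22}$$

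Given $u\in\mathfrak h$, put $x(s)=p_2(s)u$ and $g=M_\tau(N_2x)$. By (21),
$$\langle v,\Phi(\tau)u\rangle=\langle p_1(\tau)v,x(\tau)\rangle+\int_0^\tau\langle N_1p_1(\tau-s)v,g(s)\rangle\,ds. \tag{23}$$
Using (F5), let $w$ solve
$$\langle v,w'\rangle+a_1(v,w)=\langle N_1v,g\rangle\quad(v\in\mathcal Q_1),\qquad w(0)=x(\tau).$$
Differentiating $\langle p_1(\tau-s)v,w(s)\rangle$ and comparing with (23) gives $w(\tau)=\Phi(\tau)u$.

**Step 3: the energy inequality.** The equations for $x$ and $w$ give
$$\|\Phi(\tau)u\|^2+2\operatorname{Re}\int_0^\tau\big(a_1[w]+a_2[x]-\langle N_1w,g\rangle\big)\,ds=\|u\|^2 .$$
Define a continuous quadratic form on $\mathcal Q_1\oplus\mathcal Q_2\oplus\mathsf H$ by
$$\mathfrak e(w,x,g)=\big(2\operatorname{Re}a_1[w]-\|N_1w\|^2\big)+\big(2\operatorname{Re}a_2[x]-\|N_2x\|^2\big)+\|N_1w-g\|^2 .$$
Since $\|g\|_{L^2}\le\|N_2x\|_{L^2}$, we obtain
$$\|\Phi(\tau)u\|^2+\int_0^\tau\mathfrak e(w,x,g)\,ds\le\|u\|^2. \tag{24}$$
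By (19) and direct expansion,
$$\mathfrak e(w,x,g)\ge2(1-\kappa)\operatorname{Re}(a_1[w]+a_2[x]),\qquad\mathfrak e(v,v,N_2v)=2\operatorname{Re}a[v]\quad(v\in\mathcal Q). \tag{25}$$

**Step 4: identification of the weak limit.** Take a sequence of step sequences with mesh $\delta_n\to0$ and total lengths $t_n\to t$. Append steps of size at most $\delta_n$ to obtain partitions of $[0,t_*]$. For a node $s$, let $u_n(s)$ be the product of the operators $\Phi(\tau_j)$ up to $s$, applied to $u$. It suffices to show that $u_n(t_n)\to P_t^{c,d}u$ along a subsequence.

Apply Step 2 on each cell, starting from the value of $u_n$ at its left endpoint. Concatenating gives functions $w_n,x_n,g_n$ on $[0,t_*]$. By (24) and (25), they are bounded in $L^2(\mathcal Q_1)$, $L^2(\mathcal Q_2)$ and $L^2(\mathsf H)$ respectively. Pass to a subsequence along which they converge weakly to $w,x,g$.

We have $g_n=\mathbf M_n(N_2x_n)$, where $\mathbf M_n$ is the direct sum of the contractions $M_{\tau_j}$ over the cells. Consider a function $\eta1_I$, with $I$ an interval. By (22), the cells inside $I$ contribute $o(1)$ to $\|(\mathbf M_n^*-1)\eta1_I\|^2$. The at most two boundary cells contribute $O(\delta_n)$. Such functions are total, so $\mathbf M_n^*\to1$ strongly. Hence $g=N_2x$.

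For $v\in\mathcal Q$ and each node $s$, the two differential equations give
$$\langle v,u_n(s)\rangle=\langle v,u\rangle-\int_0^s\big(a_1(v,w_n)+a_2(v,x_n)-\langle N_1v,g_n\rangle\big). \tag{26}$$
By the same equations and the Cauchy–Schwarz inequality, on each cell both $\langle v,x_n\rangle$ and $\langle v,w_n\rangle$ differ from the value of $\langle v,u_n\rangle$ at the left endpoint by at most $C_v\sqrt{\delta_n}$. Since $\mathcal Q$ is dense, it follows that $w=x$. In particular $x\in L^2(0,t_*;\mathcal Q)$.

Passing to the limit in (26),
$$\langle v,x(s)\rangle=\langle v,u\rangle-\int_0^sa(v,x)\qquad(v\in\mathcal Q,\ \text{a.e. }s).$$
By uniqueness in (F5), $x(s)=P_s^{c,d}u$. Now (26) at $s=t_n$, together with the bound $\|u_n(t_n)\|\le\|u\|$, shows that $u_n(t_n)\to P_t^{c,d}u$ weakly.

**Step 5: strong convergence.** Sum (24) over the cells up to $t_n$. The triples $1_{[0,t_n]}(w_n,x_n,g_n)$ converge weakly to $1_{[0,t]}(x,x,N_2x)$. A nonnegative continuous quadratic form is weakly lower semicontinuous. So (25) gives
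$$\limsup_n\|u_n(t_n)\|^2\le\|u\|^2-2\int_0^t\operatorname{Re}a[x]\,ds=\|P_t^{c,d}u\|^2 .$$
Together with weak convergence, this proves the proposition. ∎

**Completion of the proof of Theorem F.** By uniform boundedness, it suffices to prove (6) for $\varphi=\langle\varepsilon(f),\,\cdot\,\varepsilon(g)\rangle$, with $f,g$ step functions. Move each jump of $f,g$ in $[0,t_*]$ to the first point of $\mathcal P$ at or after it. This changes $\varphi$ by $o(1)$ in norm as the mesh tends to $0$.

For the modified functions, $(\mathrm{id}\otimes\varphi)(V^{\mathcal P}_{r,t})$ is a bounded scalar times a product of a bounded number of blocks. Each block is a product of operators $\Phi(\tau_j)$ belonging to one of the finitely many values $(c,d)$ of $(f,g)$. By (8), $(\mathrm{id}\otimes\varphi)(V^\Gamma_{r,t})$ is the same scalar times the corresponding product of semigroups $P^{c,d}$.

The blocks are uniformly bounded. Hence the convergence in Proposition 4 is uniform for $u$ in compact sets. Telescope the difference of the two products, keeping the semigroup factors on the right. Each block difference then acts on a vector from a fixed compact set. This proves (6).

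Finally, suppose $V^\Gamma$ is isometric. Then
$$\|(V^{\mathcal P}_{r,t}-V^\Gamma_{r,t})\xi\|^2\le2\operatorname{Re}\big\langle V^\Gamma_{r,t}\xi,(V^\Gamma_{r,t}-V^{\mathcal P}_{r,t})\xi\big\rangle .$$
By (6), the operator differences tend weakly to $0$, uniformly in $r,t$. By strong continuity, the vectors $V^\Gamma_{r,t}\xi$ form a compact set. So the right side tends to $0$ uniformly. ∎

## References

[AJL] L. Accardi, J.-L. Journé, J. M. Lindsay, On multi-dimensional Markovian cocycles, in *Quantum Probability and Applications IV*, Lecture Notes in Math. 1396, Springer, 1989.

[AK] L. Accardi, S. V. Kozyrev, On the structure of Markov flows, arXiv:quant-ph/9911078.

[AN] D. Z. Arov, M. A. Nudelman, Passive linear stationary dynamical scattering systems with continuous time, *Integral Equations Operator Theory* 24 (1996).

[CF] A. M. Chebotarev, F. Fagnola, Sufficient conditions for conservativity of minimal quantum dynamical semigroups, *J. Funct. Anal.* 153 (1998).

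[D1] E. B. Davies, Quantum dynamical semigroups and the neutron diffusion equation, *Rep. Math. Phys.* 11 (1977).

[D2] E. B. Davies, *One-Parameter Semigroups*, Academic Press, 1980.

[Fa] F. Fagnola, Characterization of isometric and unitary weakly differentiable cocycles in Fock space, in *Quantum Probability and Related Topics VIII*, World Scientific, 1993.

[HL] R. L. Hudson, J. M. Lindsay, On characterizing quantum stochastic evolutions, *Math. Proc. Cambridge Philos. Soc.* 102 (1987).

[HP] R. L. Hudson, K. R. Parthasarathy, Quantum Itô's formula and stochastic evolutions, *Comm. Math. Phys.* 93 (1984).

[Jo] J.-L. Journé, Structure des cocycles markoviens sur l'espace de Fock, *Probab. Theory Related Fields* 75 (1987).

[Ka] T. Kato, Trotter's product formula for an arbitrary pair of self-adjoint contraction semigroups, in *Topics in Functional Analysis*, Academic Press, 1978.

[Lie] V. Liebscher, How to generate Markovian cocycles on boson Fock space, *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* 4 (2001).

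[L1] J. M. Lindsay, How to differentiate a quantum stochastic cocycle, arXiv:1011.4636.

[L2] J. M. Lindsay, Quantum stochastic Lie–Trotter product formula II, arXiv:1707.05669.

[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[LS] J. M. Lindsay, K. B. Sinha, A quantum stochastic Lie–Trotter product formula, *Indian J. Pure Appl. Math.* 41 (2010).

[LW1] J. M. Lindsay, S. J. Wills, Markovian cocycles on operator algebras adapted to a Fock filtration, *J. Funct. Anal.* 178 (2000).

[LW2] J. M. Lindsay, S. J. Wills, Quantum stochastic operator cocycles via associated semigroups, arXiv:math/0512398.

[Me] P.-A. Meyer, *Quantum Probability for Probabilists*, 2nd ed., Lecture Notes in Math. 1538, Springer, 1995.

[Mo] A. Mohari, Quantum stochastic differential equations with unbounded coefficients and dilations of Feller's minimal solution, *Sankhyā Ser. A* 53 (1991).

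[SHW] I. Siemon, A. S. Holevo, R. F. Werner, Unbounded generators of dynamical semigroups, arXiv:1707.02266.

[Sk] M. Skeide, Spatial Markov semigroups admit Hudson–Parthasarathy dilations, *SIGMA* 18 (2022), 071.

[St] O. J. Staffans, *Well-Posed Linear Systems*, Cambridge University Press, 2005.

[Te] R. Temam, Sur la stabilité et la convergence de la méthode des pas fractionnaires, *Ann. Mat. Pura Appl.* 79 (1968).
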